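\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Aff}{\mathrm{Aff}}

\title{Progressions characterize Euclidean Ramsey sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Conlon and Wu \cite{CW} conjectured that a finite set $X$ is Ramsey if and only if, for every $m$, each red/blue-coloring of a Euclidean space of large enough dimension contains a red copy of $X$ or a blue $m$-term progression of unit spacing. We prove this conjecture. We also show that if configurations with algebraic distances can be avoided in every dimension, then they can be avoided by colorings that depend only on the distance from the origin.

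\section{Introduction}

We denote the $n$-dimensional Euclidean space by $\E^n$, and a \emph{copy} of a set is an isometric image of it. For $\alpha>0$ let $\alpha\ell_m=\{0,\alpha,\dots,(m-1)\alpha\}\subset\E^1$, and let $\ell_m=1\ell_m$. Given finite sets $X_1,\dots,X_r$, the notation $\E^n\rightarrow(X_1,\dots,X_r)$ means that every $r$-coloring of $\E^n$ has, for some $i$, a copy of $X_i$ in color $i$. With two colors, the first is red and the second is blue. A finite set $X$ is \emph{Ramsey} if for every $r$ there is an $n$ such that all $r$-colorings of $\E^n$ contain a monochromatic copy of $X$. A set is \emph{spherical} if it lies on a sphere, and a coloring is \emph{spherical} if the color of a point is a function of its norm.

Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGM} used spherical colorings to prove that Ramsey sets are spherical and that $\E^n\nrightarrow(\ell_6,\ell_6)$ for all $n$. Conlon and Wu \cite{CW} found a spherical coloring giving $\E^n\nrightarrow(\ell_3,\ell_m)$ for all $n$ with $m=10^{50}$. F\"uhrer and T\'oth \cite{FT} lowered $m$ to $1177$, and Currier, Moore and Yip \cite{CMY} lowered it to $20$. F\"uhrer and T\'oth also raised the question whether one value of $m$ gives $\E^n\nrightarrow(\ell_3,\alpha\ell_m)$ for all $\alpha$. This was confirmed in \cite{CMY}, and Leung and Yip \cite{LY} showed that $m=22$ will do.

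Conlon and Wu conjectured that the only relevant property of $\ell_3$ here is that it is not Ramsey. Conlon and Fox \cite{CFox} had shown that for each non-Ramsey $X$ there is \emph{some} finite set $K$ with $\E^n\nrightarrow(X,K)$ for all $n$, and the conjecture says that $K$ can be taken to be $\ell_m$. Conlon and F\"uhrer \cite{CFu} proved it for non-spherical $X$. At that time no other non-Ramsey sets were known. Since then, P\'alv\"olgyi \cite{P} has found a spherical one, and OpenAI \cite{O} has characterized the Ramsey sets by an algebraic condition. For spherical $X$, spherical colorings are of no use: if there is no blue $\ell_m$, then there are arbitrarily large red spheres, and in high dimension these contain $X$. Our first result covers all non-Ramsey sets and is uniform in the spacing.

\begin{theorem}\label{main}
For every finite set $X$ that is not Ramsey there is an $m$ such that $\E^n\nrightarrow(X,\alpha\ell_m)$ for all $n$ and all $\alpha>0$.
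\end{theorem}

The converse is a known argument of Szlam \cite{S}, see also \cite{CFox}. If there is no blue $\ell_m$, fix a unit vector $v$ and give $x$ the least $k\ge0$ for which $x+kv$ is red. A monochromatic copy of $X$ in this $m$-coloring has a red translate. The conjecture follows.

\begin{cor}
A finite set $X$ is Ramsey if and only if for every $m$ there is an $n$ with $\E^n\rightarrow(X,\ell_m)$.
\end{cor}

All the numerical bounds above come from spherical colorings, and one may ask whether other colorings could give better ones. They cannot.

\begin{theorem}\label{sph}
Let $X_1,\dots,X_r$ be finite sets in which all distances are algebraic numbers. If $\E^n\nrightarrow(X_1,\dots,X_r)$ for all $n$, then every $\E^n$ has a spherical $r$-coloring with no copy of $X_i$ in color $i$, for any $i$.
\end{theorem}

P\'alv\"olgyi's example shows that the assumption on the distances cannot be omitted. For progressions, Theorem \ref{sph} turns the dimension-free problem into an equivalent problem on the line.

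\begin{cor}\label{line}
We have $\E^n\nrightarrow(\ell_{m_1},\dots,\ell_{m_r})$ for all $n$ if and only if $\R$ has an $r$-coloring in which, for each $i$, no set $\{k^2+bk+c\mid k=0,\dots,m_i-1\}$ with $b,c\in\R$ lies in color $i$.
\end{cor}

Hoff, Hu and Liu \cite{HHL} recently proved $\E^7\rightarrow(\ell_3,\ell_6)$ and $\E^4\rightarrow(\ell_4,\ell_4)$. In high dimension, Corollary \ref{line} gives longer blue progressions with little work.

\begin{cor}\label{short}
If $n$ is large enough, then $\E^n\rightarrow(\ell_3,\ell_8)$ and $\E^n\rightarrow(\ell_4,\ell_6)$.
\end{cor}

Both theorems rest on a structure theorem for arbitrary colorings. Let $\E^\infty=\bigcup_n\E^n$ be the space of finitely supported real sequences. Let $\Aff$ be the additive group of affine functions $h(y)=a_h+\langle b_h,y\rangle$ on $\E^d$. A \emph{system} on $\E^d$ is a finite formal sum $T=\sum_h n_h[h]$ with $h\in\Aff$ and $n_h\in\Z$. Put
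$$\Gamma(T)=\sum_h n_h\,b_hb_h^{\mathsf T},\qquad T^\otimes(y)=\sum_h n_h\,h(y)\otimes h(y)\in\R\otimes\R .$$
All tensor products in this paper are over $\Q$, and $I$ is the identity matrix.

\begin{theorem}\label{canon}
Let $T$ be a system on $\E^d$ with $\Gamma(T)=I$, let $Y\subset\E^d$ be finite, and let $\chi$ be a finite coloring of $\E^\infty$. Then there is an isometric map $\varphi\colon Y\to\E^\infty$ such that $\chi(\varphi(y))$ depends only on $T^\otimes(y)$.
\end{theorem}

The characterization in \cite{O}, in the form quoted in \cite[Theorem 2]{Sag}, says that a finite set which affinely spans $\E^d$ is Ramsey exactly when $T^\otimes$ vanishes on it for some $T$ with $\Gamma(T)=I$. So the case of Theorem \ref{canon} in which $T^\otimes$ vanishes on $Y$ is due to \cite{O}. From that work we take the tensor squares, and the idea of combining moment matching, identities in free groups, ultrafilters and the Hales--Jewett theorem. We do not assume any of its results. Copies on which prescribed classes are monochromatic were studied by K\v{r}\'{\i}\v{z} \cite{K}. For one special class of colorings, Sagdeev \cite[Appendix A]{Sag} makes several concentric rational spheres monochromatic at once.

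We write $\T=\R/\Z$, and $\|t\|$ is the distance from $t$ to the nearest integer. For vectors, $\|\cdot\|$ is the maximum over the coordinates. For $y\in\E^\infty$ let
$$q(y)=\sum_j y_j\otimes y_j\in\R\otimes\R .$$
All colorings have finitely many colors. By compactness, if given finite sets can be avoided by an $r$-coloring of every $\E^n$, then they can be avoided by an $r$-coloring of $\E^\infty$.

\section{Overview}

Sections \ref{s1} and \ref{s2} deduce Theorems \ref{main} and \ref{sph} from Theorem \ref{canon}, which is proved independently in Section \ref{s3}.

Let $X$ be spherical but not Ramsey. Theorem \ref{canon} and linear duality give a map $u$ from $\E^\infty$ to a torus which is quadratic along progressions and is not constant on any copy of $X$. We cannot simply color the points with $u(z)\approx0$ red, because $u$ may be constant along an arbitrarily long unit progression. The function $|z|^2$ has the opposite behavior: it varies along every progression, but it does not detect $X$. We combine the two, and color $z$ red if
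$$|z|^2\gamma\approx G(u(z))\pmod 1,$$
where $\gamma\in\R^a$ is generic and $G$ is a continuous map from the torus to $\R^a$. On a copy of $X$, the squared norms satisfy certain linear relations, and we choose $G$ so that the right-hand sides violate one of them. On a progression, we have no control over the correlation between the two sides. However, $G$ is bounded while the left-hand side winds around $\T^a$, and Brouwer's fixed point theorem forces them to meet.

Theorem \ref{canon} is proved by simplifying the coloring in three steps. First the color is made to depend only on the multiset of coordinates, then only on $q$, and finally only on $T^\otimes$. The first step uses an identity in free groups. For the other two, note that a system with $\Gamma=I$ and no negative coefficients is the list of coordinate functions of an isometric embedding. We construct suitable systems whose negative part is very small, and remove that part with the Hales--Jewett theorem.

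\section{Proof of Theorem \ref{main}}\label{s1}

Let $X=\{x_1,\dots,x_s\}$ be a set that is not Ramsey. We may assume that it affinely spans $\E^d$. Every copy of $X$ in $\E^\infty$ then has the form $z_i=\varphi(x_i)$ for an affine isometric map $\varphi\colon\E^d\to\E^\infty$, and we always label copies in this way.

Call $c\in\R^s$ a \emph{dependence} if $\sum_i c_ih(x_i)=0$ for all $h\in\Aff$. Since $|\varphi(x)|^2-|x|^2$ is affine, every dependence and every copy satisfy
\begin{equation}\label{norms}
\sum_i c_i|z_i|^2=\sum_i c_i|x_i|^2 .
\end{equation}
The right-hand side vanishes for all dependences exactly when $|x|^2$ agrees on $X$ with an affine function, that is, when $X$ is spherical.

\subsection{Quadratic sequences on a torus}

A \emph{quadratic sequence} in an abelian group is one of the form $k^2u_2+ku_1+u_0$, $k=0,1,\dots$. Call $\gamma\in\T^a$ \emph{generic} if no nontrivial integer combination of its coordinates is zero in $\T$.

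\begin{lemma}\label{hit}
Let $G\colon\T^s\to\R^a$ be continuous and let $\delta>0$. Let $\Omega_m$ be the set of $\gamma\in\T^a$ such that, for all $b,c\in\T^a$ and every quadratic sequence $u(k)$ in $\T^s$, some $k\in\{0,\dots,m-1\}$ satisfies
\begin{equation}\label{close}
\|k^2\gamma+kb+c-G(u(k))\|<\delta .
\end{equation}
Then the sets $\Omega_1\subseteq\Omega_2\subseteq\cdots$ are open, and their union contains every generic $\gamma$.
\end{lemma}

\begin{proof}
Condition \eqref{close} is open, and the parameters $(b,c,u_0,u_1,u_2)$ range over a compact space. Hence $\Omega_m$ is open. For the same reason, it suffices to find one $k\ge0$ satisfying \eqref{close} when a generic $\gamma$ and the parameters are fixed.

Put $w_2=(\gamma,u_2)$, $w_1=(b,u_1)$, $w_0=(c,u_0)$ and $w(k)=k^2w_2+kw_1+w_0\in\T^{a+s}$. Let $H$ be the identity component of the closed subgroup generated by $w_1$ and $w_2$, and let $L$ be its index in that subgroup. Then $H$ is a torus in which $Lw_1$ and $Lw_2$ generate a dense subgroup. A nontrivial character $H\to\T$ is surjective, so it takes an irrational value on $Lw_1$ or on $Lw_2$. By Weyl's theorem \cite{W}, a real polynomial with an irrational non-constant coefficient is equidistributed modulo $1$. Applying this to all nontrivial characters, we see that the sequence $w(Lk)$, $k\ge0$, is equidistributed, and therefore dense, in $w_0+H$.

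The multiples of $L\gamma$ are dense in $\T^a$, so $H$ projects onto $\T^a$. The tangent space of $H$ therefore projects onto $\R^a$, and there is a linear map $J\colon\R^a\to\R^s$ such that $(t,Jt)\bmod1$ lies in $H$ for all $t\in\R^a$. Represent $c$ by a vector in $\R^a$. The map
$$t\mapsto G(u_0+Jt)-c$$
from $\R^a$ to itself is continuous and bounded, so by Brouwer's theorem it has a fixed point $t$. The point $(c+t,u_0+Jt)$ of $w_0+H$ lies on the graph of $G$ modulo $1$. Every $k$ for which $w(k)$ is close enough to this point satisfies \eqref{close}.
\end{proof}

\subsection{Spherical sets}

Suppose that $X$ is spherical. Call $C\subseteq\{1,\dots,s\}$ a \emph{layer} if some affine function equals $1$ at $x_i$ for $i\in C$ and equals $0$ at $x_i$ for $i\notin C$. Define the compact sets
\begin{align*}
K&=\Big\{w\in\T^s\ \Big|\ \sum_{i\in C}w_i=0\text{ for every layer }C\Big\},\\
Z&=\Big\{(w^1,\dots,w^s)\in K^s\ \Big|\ \sum_{i=1}^s w^i_i=\tfrac12\Big\}.
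\end{align*}

\begin{lemma}\label{umap}
There is a map $u\colon\E^\infty\to K$ such that $u(z+kv)$ is a quadratic sequence for all $z,v\in\E^\infty$, and $(u(z_1),\dots,u(z_s))\in Z$ for every copy $z_1,\dots,z_s$ of $X$.
\end{lemma}

\begin{proof}
Let
$$U=\{(T^\otimes(x_1),\dots,T^\otimes(x_s))\mid\Gamma(T)=0\}\subseteq(\R\otimes\R)^s .$$
This is a subgroup. Replacing each $[h]$ by $k[h/k]$ divides $\Gamma(T)$ and $T^\otimes$ by $k$, so $U$ is a $\Q$-subspace. Let $T_0$ be the formal sum of the coordinate functions of $\E^d$, so that $\Gamma(T_0)=I$ and $T_0^\otimes=q$.

The vector $(q(x_1),\dots,q(x_s))$ is not in $U$. Otherwise some system $T_0-T$ would have $\Gamma(T_0-T)=I$ and $(T_0-T)^\otimes=0$ on $X$, and $X$ would be Ramsey by Theorem \ref{canon}. Hence there are $\Q$-linear maps $\lambda_1,\dots,\lambda_s\colon\R\otimes\R\to\Q$ with
\begin{equation}\label{dual}
\sum_i\lambda_i(q(x_i))=\tfrac12,\qquad \sum_i\lambda_i(T^\otimes(x_i))=0\quad\text{whenever }\Gamma(T)=0 .
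\end{equation}
Put $u(z)=(\lambda_1(q(z)),\dots,\lambda_s(q(z)))\bmod1$. By bilinearity, $u(z+kv)$ is a quadratic sequence.

Let $z_i=\varphi(x_i)$ be a copy of $X$, and let $T_\varphi$ be the formal sum of the nonzero coordinate functions of $\varphi$. Then $\Gamma(T_\varphi)=I$ and $T_\varphi^\otimes(x_i)=q(z_i)$. Applying \eqref{dual} to $T_\varphi-T_0$ gives $\sum_i\lambda_i(q(z_i))=\frac12$.

It remains to show that $u$ takes its values in $K$. Let $C$ be a layer, given by $h\in\Aff$, and let $t\in\R$. The system $T=[th+t]-[th-t]$ has $\Gamma(T)=0$. Moreover, $T^\otimes(x_i)$ is $4(t\otimes t)$ for $i\in C$ and is $0$ otherwise. So \eqref{dual} gives $\sum_{i\in C}\lambda_i(t\otimes t)=0$. Summing over the coordinates of $z$ yields $\sum_{i\in C}\lambda_i(q(z))=0$.
\end{proof}

\begin{lemma}\label{sep}
There are dependences $c^1,\dots,c^p$ and continuous functions $F_1,\dots,F_p\colon\T^s\to\R$ such that every $(w^1,\dots,w^s)\in Z$ satisfies
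\begin{equation}\label{far}
\frac14<\sum_i c^l_iF_l(w^i)<\frac34
\end{equation}
for at least one $l$.
\end{lemma}

\begin{proof}
Fix $(w^1,\dots,w^s)\in Z$, and put $i$ and $j$ in the same class if $w^i=w^j$. If a class $C$ is a layer, then $\sum_{i\in C}w^i_i=0$, because the common value of the $w^i$ lies in $K$. The sum over all $i$ is $\frac12$, so some class $C$ is not a layer. Its indicator vector is then not orthogonal to all dependences, and we can choose a dependence $c$ with $\sum_{i\in C}c_i=\frac12$. Take a continuous $F\colon\T^s\to\R$ with $F(w^i)=1$ for $i\in C$ and $F(w^i)=0$ for $i\notin C$. Then $\sum_i c_iF(w^i)=\frac12$, so the pair $(c,F)$ satisfies \eqref{far} on a neighborhood of the given point. Finitely many such neighborhoods cover $Z$.
\end{proof}

Let $\beta_1,\dots,\beta_e$ be a basis of the additive group generated by the numbers $c^l_i$. Each $c^l_i$ is an integer combination of the $\beta_j$, so there is a $\delta>0$ such that, for all real $t$,
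\begin{equation}\label{bohr}
\|\beta_jt\|<\delta\ \text{ for all }j\quad\Longrightarrow\quad\|c^l_it\|<\frac1{4s}\ \text{ for all }i,l .
\end{equation}
Choose reals $\theta_1,\dots,\theta_p$ such that $1,\theta_1,\dots,\theta_p$ are linearly independent over the countable field $\Q(\beta_1,\dots,\beta_e)$. Then $\gamma=(\beta_j\theta_l)_{j,l}\in\R^{ep}$ is generic modulo $1$. Let $G=(\beta_jF_l)_{j,l}$. By Lemma \ref{hit}, there is an $m$ with $\gamma\in\Omega_m$. None of these choices involves $\alpha$.

Given $\alpha>0$, let the set of red points be
$$\mathcal R=\big\{z\in\E^\infty\ \big|\ \big\|\alpha^{-2}|z|^2\gamma-G(u(z))\big\|<\delta\big\},$$
and color all other points blue.

Suppose that $z_1,\dots,z_s$ is a red copy of $X$. By \eqref{bohr},
$$\big\|c^l_i\big(\theta_l\alpha^{-2}|z_i|^2-F_l(u(z_i))\big)\big\|<\frac1{4s}\qquad\text{for all }i,l .$$
Since $X$ is spherical, \eqref{norms} gives $\sum_i c^l_i|z_i|^2=0$. Summing over $i$, we obtain $\|\sum_i c^l_iF_l(u(z_i))\|<\frac14$ for every $l$. This contradicts Lemmas \ref{umap} and \ref{sep}.

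Now consider a copy $z,z+v,\dots,z+(m-1)v$ of $\alpha\ell_m$. As $|v|=\alpha$, we have $\alpha^{-2}|z+kv|^2\gamma=k^2\gamma+kb+c$ for some vectors $b,c$. The sequence $u(z+kv)$ is quadratic and $\gamma\in\Omega_m$, so one of the $m$ points is red. Restricting the coloring to $\E^n$ proves Theorem \ref{main} for spherical $X$.

\subsection{Non-spherical sets}

Here we use colorings of the type introduced in \cite{CFu}; only the uniformity in $\alpha$ is new. Choose a dependence $c$ with $\sum_i c_i|x_i|^2=1$. For this single dependence, choose $\beta=(\beta_1,\dots,\beta_e)$ and $\delta$ as in \eqref{bohr}. Let $\Omega_m\subseteq\T^e$ be given by Lemma \ref{hit} with $G=0$.

For a real parameter $\theta$, color $z$ red if $\|\theta|z|^2\beta\|<\delta$. By \eqref{norms} and \eqref{bohr}, a red copy of $X$ would give $\|\theta\|<\frac14$. It is therefore enough to find an $m$ such that for every $\alpha$ some $\theta$ satisfies
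\begin{equation}\label{theta}
\|\theta\|\ge\tfrac14\qquad\text{and}\qquad\theta\alpha^2\beta\in\Omega_m .
\end{equation}

The $\beta_j$ are linearly independent over $\Q$. So for each $\gamma\in\T^e$ the point $\gamma+t\beta$ is generic for all but countably many $t\in\R$. In particular, there are an $m_0$ and a closed interval $J$ of length $\rho>0$ such that $t\beta\in\Omega_{m_0}$ for all $t\in J$. Also, the increasing open sets $\bigcup_{0\le t\le\rho/2}(\Omega_m-t\beta)$ cover $\T^e$. By compactness, we can fix $m\ge m_0$ for which this set is all of $\T^e$.

If $\alpha^2\le\rho$, then $\alpha^{-2}J$ contains some $\theta\in\frac12+\Z$, and \eqref{theta} holds. If $\alpha^2>\rho$, choose $t\in[0,\rho/2]$ with $(\alpha^2/4+t)\beta\in\Omega_m$. Then $\theta=\frac14+t/\alpha^2$ lies in $[\frac14,\frac34]$ and satisfies \eqref{theta}. This proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{sph}}\label{s2}

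\begin{lemma}\label{alg}
Let $F\subset\R$ be a number field. There is a system $T$ on $\E^n$ with $\Gamma(T)=I$ such that, for $y\in F^n$, the value $T^\otimes(y)$ depends only on $|y|$.
\end{lemma}

\begin{proof}
We use the separability idempotent of $F$. The ring $F\otimes F$ is a finite product of fields, and the multiplication map $\mu\colon F\otimes F\to F$ is the projection onto one of them. Thus there is a unique $e\in F\otimes F$ with $\mu(e)=1$ and $e\ker\mu=0$. By uniqueness $e$ is a symmetric tensor, so it is a rational combination of tensors $\omega\otimes\omega$. Since $\frac ab(\omega\otimes\omega)=ab\,(\frac\omega b\otimes\frac\omega b)$, we may write $e=\sum_i n_i\,\omega_i\otimes\omega_i$ with $n_i\in\Z$.

Let $T=\sum_{i,j}n_i[\,y\mapsto\omega_iy_j\,]$. Then $\Gamma(T)=\mu(e)I=I$. For $y\in F^n$ we have $q(y)-|y|^2\otimes1\in\ker\mu$, and hence $T^\otimes(y)=e\,q(y)=e\,(|y|^2\otimes1)$.
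\end{proof}

Call an $r$-coloring \emph{good} if for every $i$ it has no copy of $X_i$ in color $i$. By assumption, $\E^\infty$ has a good coloring $\chi$. By compactness, it suffices to find a good spherical coloring of each finite $Y\subset\E^n$.

Regard the points of $Y$ as unknowns. Write down the equation $|y|^2=|y'|^2$ for each pair of equal norm, and the equation $|y-y'|^2=\rho^2$ for each pair whose distance $\rho$ is algebraic. These equations have real algebraic coefficients and a real solution. By the Tarski--Seidenberg principle they have a solution in real algebraic numbers. This gives a number field $F\subset\R$ and a map $y\mapsto\hat y$ from $Y$ to $F^n$ which preserves equalities of norms and takes copies of $X_i$ to copies of $X_i$.

Apply Theorem \ref{canon} to the set $\{\hat y\mid y\in Y\}$ and the system of Lemma \ref{alg}. The resulting coloring $y\mapsto\chi(\varphi(\hat y))$ of $Y$ is good and spherical. \qed

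\subsection{Progressions}

\begin{proof}[Proof of Corollary \ref{line}]
The squared norms along a unit progression have the form $k^2+bk+c$. So if $f$ is a coloring of $\R$ as in the statement, then $f(|z|^2)$ is a good coloring of every $\E^n$.

Conversely, Theorem \ref{sph} gives a good coloring $f(|z|^2)$ of $\E^2$. Extend $f$ arbitrarily to $\R$. If $c\ge b^2/4$, then the points $(k+b/2,\sqrt{c-b^2/4})$ form a unit progression with squared norms $k^2+bk+c$. So $f$ has the required property whenever $c\ge b^2/4$. Any cluster point of the translates $f(\cdot+t)$ as $t\to\infty$, in the product topology, has it for all $b$ and $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{short}]
In each case, suppose that the assertion fails, and restrict the coloring from Corollary \ref{line} to $\Z$. The sequences $k^2+bk+c$ are exactly those whose second differences all equal $2$.

\emph{The case $(\ell_4,\ell_6)$.} No translate of $(2,0,0,2)$ or $(1,0,1,4)$ is red, and no translate of $(6,2,0,0,2,6)$ is blue. If $c$ and $c+2$ were blue, then $c+6$ would be red. Then $c+2,c+4,c+8$ would be blue, which is forbidden. So $c$ and $c+2$ always have different colors, and the coloring repeats the pattern red, red, blue, blue. This contains a red translate of $\{0,1,4\}$, a contradiction.

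\emph{The case $(\ell_3,\ell_8)$.} No translate of $(1,0,1)$, $(0,0,2)$, $(0,3,8)$ or $(0,6,14)$ is red. In particular, distinct red integers differ by at least $3$. The sequence $(12,6,2,0,0,2,6,12)$ shows that no translate of $\{0,2,6,12\}$ is blue.

A \emph{gap} is the difference of two successive red integers within one parity class. Consider a gap $g\ge4$, and translate so that its ends are $0$ and $g$. If $g\ge16$, then $2,4,8,14$ are blue, and if $g=14$, then $4,6,10,16$ are blue. Both are forbidden. If $g\in\{6,10,12\}$, then $2,4,8$ are blue, so $14$ is red. This excludes $g=6$ and $g=12$. If $g=10$, then $6,8,12$ are blue, so $18$ is red as well. But now $9,11,\dots,19$ are blue, which gives a gap of at least $14$.

Hence every gap is $4$ or $8$. The red integers therefore lie in two adjacent residue classes modulo $4$, and within these classes no two integers at distance $4$ are both blue. Translate so that the classes are those of $0$ and $3$, and $0$ is red. Then $-1$ is blue, so $3$ is red. Thus $4$ is blue, so $8$ is red. We have found the forbidden red set $\{0,3,8\}$.
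\end{proof}

\section{Proof of Theorem \ref{canon}}\label{s3}

Let $\chi$ and $\chi'$ be colorings of $\E^\infty$. We say that $\chi'$ \emph{occurs in} $\chi$ if every finite $Y\subset\E^\infty$ has an isometric map $\varphi\colon Y\to\E^\infty$ with $\chi'=\chi\circ\varphi$ on $Y$. This relation is transitive, and in proving Theorem \ref{canon} we may replace $\chi$ by any coloring that occurs in it. We will use the following observation twice.

\begin{lemma}\label{compact}
Let $\iota$ be a function on $\E^\infty$. Suppose that every finite $Y\subset\E^\infty$ has an isometric map $\varphi\colon Y\to\E^\infty$ for which $\chi(\varphi(y))$ depends only on $\iota(y)$. Then a coloring that depends only on $\iota$ occurs in $\chi$.
\end{lemma}

\begin{proof}
For each $Y$, consider the colorings of $\E^\infty$ that agree on $Y$ with such a $\chi\circ\varphi$. They form a nonempty closed set in the product topology, and this set decreases as $Y$ grows. By Tychonoff's theorem, these sets have a common element.
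\end{proof}

\subsection{Symmetric colorings}

A \emph{word} over a group $G$ is a formal product of elements of $G$ and variables $t_1,\dots,t_n$. Inverses of variables are not allowed. A word is \emph{balanced} if all $n$ variables occur in it the same positive number of times.

\begin{lemma}\label{word}
For every group $G$, finite set $A\subseteq G$ and $n\ge1$, there is a balanced word $W(t_1,\dots,t_n)$ which defines a symmetric function on $A^n$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting with $W=t_1$. Let $n\ge2$. Call a tuple of words $\Phi=(\Phi_1,\dots,\Phi_n)$ \emph{admissible} if the product $\Phi_1\cdots\Phi_n$ is balanced and the map $\Phi\colon A^n\to G^n$ commutes with permutations of the coordinates. For example, $(t_1,\dots,t_n)$ is admissible. Choose an admissible $\Phi$ with the fewest triples $(a,i,j)$ such that $a\in A^n$ and $\Phi_i(a)\ne\Phi_j(a)$. If there are none, then every $\Phi_i$ is symmetric on $A^n$, and we take $W=\Phi_1\cdots\Phi_n$.

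Otherwise, after permuting coordinates, some $v\in\Phi(A^n)$ has $v_1\ne v_2$. Let $A'$ be the finite set of all entries of elements of $\Phi(A^n)$. By induction there is a balanced word $B$ in $n-1$ variables that is symmetric on $(A')^{n-1}$. Define
$$\Psi_i(t_1,\dots,t_n)=B(t_i,v_3,\dots,v_n)\cdot B(v_1,v_3,\dots,v_n)^{-1}\cdot B(t_1,\dots,t_{i-1},t_{i+1},\dots,t_n).$$
The middle factor is an element of $G$, so each $\Psi_i$ is a balanced word. For $w\in(A')^n$, the value $\Psi_i(w)$ is obtained from $w_i$ and the multiset of the other entries by a rule that does not depend on $i$. Hence $\Psi\circ\Phi$ is admissible, and $w_i=w_j$ implies $\Psi_i(w)=\Psi_j(w)$. In addition,
$$\Psi_1(v)=B(v_2,v_3,\dots,v_n)=\Psi_2(v).$$
So $\Psi\circ\Phi$ has fewer triples of the above kind than $\Phi$, a contradiction.
\end{proof}

We now repeat each coordinate in a block of fixed size, as in the approach of Leader, Russell and Walters \cite{LRW} to transitive sets.

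\begin{lemma}\label{sym}
For every coloring $\chi$ of $\E^\infty$, some coloring that depends only on the multiset of nonzero coordinates occurs in $\chi$.
\end{lemma}

\begin{proof}
By Lemma \ref{compact}, it suffices to find, for each finite $A\subset\R$ and each $n$, an isometric map $\varphi\colon A^n\to\E^\infty$ such that $\chi\circ\varphi$ is symmetric. Apply Lemma \ref{word} to the free group with generating set $A$. Let $W$ be the resulting word, and let each variable occur $D$ times in it.

Let $S$ be the discrete semigroup of nonempty finite real sequences under concatenation. Appending zeros, we regard $\chi$ as a coloring of $S$. It extends to a locally constant function on the Stone--\v{C}ech compactification $\beta S$. We use the following standard facts \cite[Chapters 1, 2 and 4]{HS}. The product extends associatively to $\beta S$. The map $x\mapsto xy$ is continuous for every $y\in\beta S$, and $x\mapsto yx$ is continuous for every $y\in S$. There is an idempotent $p\in\beta S$ for which $p(\beta S)p$ is a group.

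Let $\pi$ be the homomorphism from the free group to $p(\beta S)p$ that sends the generator $a\in A$ to $p\,(a/\sqrt D)\,p$, where $(a/\sqrt D)$ is a sequence of length one. For $a=(a_1,\dots,a_n)\in A^n$ we have
\begin{equation}\label{ultra}
\pi(W(a))=c_0\,(a_{i_1}/\sqrt D)\,c_1\,(a_{i_2}/\sqrt D)\cdots(a_{i_{nD}}/\sqrt D)\,c_{nD}.
\end{equation}
Here $c_j\in\beta S$ does not depend on $a$, and each index occurs $D$ times among $i_1,\dots,i_{nD}$. The color of \eqref{ultra} is a symmetric function of $a$.

Replace $c_0,c_1,\dots$, in this order, by elements of $S$. When it is the turn of $c_j$, all factors to its left are in $S$, so the product depends continuously on $c_j$. Since $S$ is dense and $A^n$ is finite, the replacement can be made without changing the color of the product for any $a$. At the end, the right-hand side of \eqref{ultra} is a real sequence $\varphi(a)$. It consists of $D$ copies of each $a_i/\sqrt D$ and some constants, all in fixed positions. Hence $\varphi$ is isometric.
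\end{proof}

\subsection{Removing negative coefficients}

For a system $P=\sum_h n_h[h]$ and a function $g$ from $\R$ to an abelian group, put
$$\nu(P)=\sum_{n_h<0}|n_h|\,|b_h|^2,\qquad P^g(y)=\sum_h n_h\,g(h(y)).$$
To \emph{dilate} $P$ by $\lambda$ is to replace each $[h]$ by $[\lambda h]$. This multiplies $\Gamma(P)$ and $\nu(P)$ by $\lambda^2$.

\begin{lemma}\label{hj}
Let $M$ be an abelian group, let $g\colon\R\to M$ satisfy $g(0)=0$, and let $\chi(z)=f(\sum_j g(z_j))$ for a finite coloring $f$ of $M$. Let $Y\subset\E^d$ be a finite set that is partitioned into classes. Suppose that for every positive integer $N$ there is a system $P$ such that
$$\Gamma(P)=I/N,\qquad\nu(P)\le1/N^2,\qquad P^g\text{ is constant on each class}.$$
Then there is an isometric map $\varphi\colon Y\to\E^\infty$ such that $\chi\circ\varphi$ is constant on each class.
\end{lemma}

\begin{proof}
Let $f$ have $r$ colors. By the Hales--Jewett theorem \cite{HJ}, there is an $N$ such that every coloring of $Y^N$ with $r^{|Y|}$ colors has a monochromatic combinatorial line. Take the corresponding $P$, and split it into its positive and negative parts as $P=P_+-P_-$.

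The positive semidefinite matrix $N\Gamma(P_-)$ has trace at most $1/N$. So $I/N-N\Gamma(P_-)$ is positive semidefinite, and is a finite sum of matrices $bb^{\mathsf T}$. Adding the terms $[\langle b,\cdot\rangle]$ to $NP_-$ gives a system $V$ with $\Gamma(V)=I/N$. Put $Q=V-P$. For $1\le k\le N$, the system
\begin{equation}\label{pos}
NP+kQ=(N-k)P+kV
\end{equation}
has no negative coefficients, and $\Gamma(NP+kQ)=I$.

Let $M^+$ be the set of finite sums of values of $g$. Each $Q^g(x)$ is a difference of two elements of $M^+$, so there is a $\sigma\in M^+$ with $\sigma+Q^g(x)\in M^+$ for all $x\in Y$. Color $(x_1,\dots,x_N)\in Y^N$ by the vector
$$\Big(f\Big(N\sigma+NP^g(y)+\sum_{i=1}^NQ^g(x_i)\Big)\Big)_{y\in Y}.$$
Take a monochromatic line, with $k\ge1$ variable positions. Let $\tau$ be the sum of $N\sigma$ and the terms $Q^g(x_i)$ at the fixed positions. Then $\tau\in M^+$, and for every $y\in Y$ the color
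$$f(\tau+NP^g(y)+kQ^g(x))$$
is the same for all $x\in Y$.

Write $\tau=g(t_1)+\dots+g(t_L)$. Let the coordinates of $\varphi$ be the constants $t_1,\dots,t_L$, followed by the functions of the system \eqref{pos} with their multiplicities. Then $\varphi$ is isometric. For a fixed $x\in Y$ and all $y\in Y$,
$$\chi(\varphi(y))=f(\tau+NP^g(y)+kQ^g(y))=f(\tau+NP^g(y)+kQ^g(x)),$$
and this depends only on $P^g(y)$.
\end{proof}

\subsection{Quadratic colorings}

The next lemma is a standard quadrature fact.

\begin{lemma}\label{gauss}
For every $K\ge1$ there is a finitely supported probability distribution on $\Q$, with rational probabilities, whose first $K$ moments are those of the standard normal distribution.
\end{lemma}

\begin{proof}
Let $\mu\in\Q^K$ be the vector of normal moments. Suppose that $\mu$ is outside the convex hull of $\{(t,t^2,\dots,t^K)\mid t\in\Q\}$. A separating hyperplane then gives a non-constant polynomial that is nonnegative on $\Q$, hence on $\R$, and has normal expectation zero. This is impossible. So $\mu$ is a convex combination of finitely many of these points. As all points involved are rational, the weights can be chosen rational.
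\end{proof}

\begin{lemma}\label{quad}
For every coloring $\chi$ of $\E^\infty$, some coloring that depends only on $q$ occurs in $\chi$.
\end{lemma}

\begin{proof}
We work in the group rings $\Q[\R]\subseteq\Q[\Aff]$, in which $[h][h']=[h+h']$ and $1=[0]$. Real numbers are regarded as constant functions. The definitions of $\Gamma$ and $\nu$ extend to rational coefficients. For $y\in\E^d$, the map $P\mapsto P(y)=\sum_h n_h[h(y)]$ is a ring homomorphism from $\Q[\Aff]$ to $\Q[\R]$. Let $\mathfrak m$ be the augmentation ideal of $\Q[\R]$, that is, the $\Q$-span of the elements $[t]-1$.

By Lemma \ref{sym}, we may assume that $\chi(z)=f(\sum_j g(z_j))$ with $g(t)=[t]-1$. Fix a finite $Y\subset\E^d$ with $K=|Y|\ge2$, and partition it into classes according to the value of $q$. By Lemmas \ref{compact} and \ref{hj}, it suffices to construct the systems required in Lemma \ref{hj}.

\emph{Step 1: an approximate solution.} Let $\xi\in\Q^d$ be a random vector whose coordinates are independent and have the distribution of Lemma \ref{gauss}. Put
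$$P_0=\sum_b\Pr(\xi=b)\,[\langle b,\cdot\rangle].$$
The coefficients of $P_0$ are nonnegative and $\Gamma(P_0)=I$. We claim that
\begin{equation}\label{moments}
P_0(y)-P_0(y')\in\mathfrak m^K\qquad\text{whenever }q(y)=q(y').
\end{equation}

Let $\omega_1,\dots,\omega_e$ be a basis of the additive group generated by the coordinates of $y$ and $y'$ and the possible values of $\langle\xi,y\rangle$ and $\langle\xi,y'\rangle$. Write $y=\sum_k\omega_ky^{(k)}$ with $y^{(k)}\in\Z^d$. Then $P_0(y)$ is a Laurent polynomial in $[\omega_1],\dots,[\omega_e]$, namely the generating function of the integer random vector $(\langle\xi,y^{(k)}\rangle)_k$. The mixed moments of order at most $K$ of this vector are the same as if $\xi$ were a standard normal vector. They are therefore determined by the numbers $\langle y^{(k)},y^{(l)}\rangle$. These numbers are in turn determined by
$$q(y)=\sum_{k,l}\langle y^{(k)},y^{(l)}\rangle\,\omega_k\otimes\omega_l ,$$
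since the tensors $\omega_k\otimes\omega_l$ are linearly independent. The same holds for $y'$. So all partial derivatives of order at most $K$ of the Laurent polynomial $P_0(y)-P_0(y')$ vanish at $(1,\dots,1)$. Multiplying by a monomial and taking the Taylor expansion gives \eqref{moments}.

\emph{Step 2: an exact solution.} The ideal $\mathfrak m^K$ is spanned over $\Q$ by the products $\prod_{x\in Y}([t_x]-1)$ with $t_x\in\R$. Given such a product and $y\in Y$, choose for each $x\in Y\setminus\{y\}$ an affine function $h_x$ with $h_x(y)=t_x$ and $h_x(x)=0$. The element
$$([t_y]-1)\prod_{x\ne y}([h_x]-1)$$
evaluates to the given product at $y$, and to zero at all other points of $Y$. So combinations of such elements can take arbitrary values in $\mathfrak m^K$ on $Y$. By \eqref{moments}, there is a finite sum
$$C=\sum_i([s_i]-1)\,C_i,\qquad s_i\in\R,\quad C_i\in\Q[\Aff],$$
such that $(P_0+C)(y)$ is constant on each class.

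\emph{Step 3: making the negative part small.} For a positive integer $L$, put
$$A=\prod_i\frac{1+[s_i]+\dots+[(L-1)s_i]}{L}\in\Q[\R],\qquad P_1=A\,(P_0+C).$$
Then $P_1(y)=A\cdot(P_0+C)(y)$ is still constant on each class. Multiplication by $[t]$ with $t\in\R$ does not change the vectors $b_h$. So $\Gamma(AP_0)=I$ and $\Gamma(AC)=0$, and hence $\Gamma(P_1)=I$.

The sum of the absolute values of the coefficients of $A\,([s_i]-1)$ is at most $2/L$, by telescoping. Let $\kappa(P)=\sum_h|n_h||b_h|^2$. Since $AP_0$ has no negative coefficients,
$$\nu(P_1)\le\kappa(AC)\le\frac2L\sum_i\kappa(C_i).$$
Given $N$, choose $L$ so that this is at most $1/N$. Let $D$ be a common denominator of the coefficients of $P_1$, and let $P$ be the dilate of $DP_1$ by $1/\sqrt{DN}$. Then $P$ is a system with $\Gamma(P)=I/N$ and $\nu(P)\le1/N^2$, and $P(y)$ is constant on each class. As $P^g(y)-P(y)$ does not depend on $y$, the function $P^g$ is constant on each class too.
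\end{proof}

\subsection{The last step}

Let $T$, $Y$ and $\chi$ be as in Theorem \ref{canon}, and partition $Y$ according to the value of $T^\otimes$. By Lemma \ref{quad}, we may assume that $\chi(z)=f(\sum_j g(z_j))$ with $g(t)=t\otimes t$. For this $g$ we have $P^g=P^\otimes$. We verify the hypothesis of Lemma \ref{hj} once more.

Write $T=\sum_i\varepsilon_i[h_i]$ with $\varepsilon_i=\pm1$, and abbreviate $h\otimes h\in\Aff\otimes\Aff$ to $h^{\otimes2}$. By bilinearity, the tensor $\sum_i\varepsilon_ih_i^{\otimes2}$ determines both $\Gamma(T)$ and $T^\otimes$. We will represent this tensor in another way.

Let $\eta>0$ be a small rational number. Write $h_i=r_i+\eta^2e_i$, where $r_i$ is a linear function with rational coefficients and $e_i\in\Aff$ satisfies $|b_{e_i}|\le1$. Since $\eta$ is rational,
\begin{equation}\label{split}
h_i^{\otimes2}=r_i^{\otimes2}+(\eta r_i+\eta e_i)^{\otimes2}-(\eta r_i)^{\otimes2}-(\eta e_i)^{\otimes2}+(\eta^2e_i)^{\otimes2}.
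\end{equation}
The last four functions in \eqref{split} have gradients of length $O(\eta)$.

The tensor $\sum_i\varepsilon_ir_i^{\otimes2}$ is given by a rational symmetric matrix which tends to $\Gamma(T)=I$ as $\eta\to0$. For small $\eta$ this matrix is positive definite. Diagonalize it by a congruence over $\Q$, and write each positive rational $a/b$ as a sum of $ab$ squares $(1/b)^2$. This expresses $\sum_i\varepsilon_ir_i^{\otimes2}$ as a sum of tensor squares of rational linear functions, with no negative terms. Together with \eqref{split}, we obtain a system $T_1$ with
$$\Gamma(T_1)=I,\qquad T_1^\otimes=T^\otimes,\qquad\nu(T_1)=O(\eta^2).$$

Given $N$, choose $\eta$ so that $\nu(T_1)\le1/N$, and let $P$ be the dilate of $T_1$ by $N^{-1/2}$. Then $\Gamma(P)=I/N$ and $\nu(P)\le1/N^2$. Moreover, $P^\otimes(y)=(N^{-1/2}\otimes N^{-1/2})\,T^\otimes(y)$ is constant on each class. Lemma \ref{hj} now gives Theorem \ref{canon}. \qed

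\subsection*{Remarks}

The proofs use compactness, and we have not extracted explicit values of $m$ in Theorem \ref{main} or of $n$ in Corollary \ref{short}. Theorem \ref{sph} concerns only statements that hold in all dimensions. In a fixed dimension other colorings can do better, as the finite colorings with no monochromatic $\ell_2$ show.

By Corollary \ref{short} and \cite{CMY}, the largest $m$ such that $\E^n\rightarrow(\ell_3,\ell_m)$ for large $n$ lies between $8$ and $19$. With $\ell_4$ in place of $\ell_3$, it lies between $6$ and $13$. We do not know the exact values, nor whether $\E^n\rightarrow(\ell_5,\ell_5)$ for large $n$. By Corollary \ref{line}, each of these questions is equivalent to one about colorings of the real line.

\end{document}
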